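\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand \CA {{\cal A}}
\newcommand \CC {{\cal C}}
\newcommand \CO {{\cal O}}
\newcommand \CR {{\cal R}}
\newcommand \PP {{\mathbb P}^1}
\newcommand \ZZ {{\mathbb Z}}
\newcommand \QQ {{\mathbb Q}}
\newcommand \FF {{\mathbb F}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}

\title{Prym varieties with large $a$-number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
Ekedahl proved that a superspecial Jacobian in characteristic $p$ has dimension at most $p(p-1)/2$.
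We show that the dimension of a superspecial Prym variety is also bounded when $p$ is odd.
For double covers the bound is $(p-1)(p+2)/2$.
For a separable cover $X \to Y$ of any degree, we prove that the genus of $X$ is at most $p(2p-1)$.
Nothing is assumed about $Y$, and both bounds have the correct order of magnitude.
We also bound the $a$-number of the Prym variety of a double cover, and the dimension of superspecial
factors of Jacobians which are cut out by a group action or a correspondence.
\end{abstract}

\section{Introduction}

One way to understand a class of abelian varieties in characteristic $p$ is to ask which types of
$p$-torsion it contains. For Jacobians of smooth curves, every $p$-rank occurs in every dimension
\cite{FVdG}, but the $a$-number is restricted. For Prym varieties, there are existence results
about the $p$-rank, see \cite{OP} and \cite{Cel}. In this paper, we prove restrictions on the
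$a$-number of a Prym variety which hold over an arbitrary base curve.

Let $A$ be an abelian variety over an algebraically closed field $k$ of characteristic $p$.
Its {\it $a$-number} $\dim_k \Hom(\alpha_p, A)$ is the dimension of the kernel of the $p$-th power
operation on $\Lie(A)$. One calls $A$ {\it superspecial} if this operation is zero.
By \cite[Theorem 2]{O}, this means that $A$ is a product of supersingular elliptic curves.
More generally, we say that $A$ has {\it index at most $r$} if the $r$-th iterate of the operation is zero.
The {\it Prym variety} of a separable cover $X \to Y$ of curves is the reduced identity component
of the kernel of the norm map $\Jac(X) \to \Jac(Y)$. It has dimension $g_X-g_Y$.

Ekedahl \cite[Theorem 1.1]{E} showed that $g_X \leq p(p-1)/2$ if $\Jac(X)$ is superspecial.
Other proofs were found by Baker \cite{B} and Re \cite{R}. Re also showed that
$g_X \leq p^r(p^r-1)/2$ if $\Jac(X)$ has index at most $r$, and that
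\begin{equation} \label{ERe}
g_X \leq pm+(m+1)p(p-1)/2
\end{equation}
if $\Jac(X)$ has $a$-number $g_X-m$. Elkin \cite{El} gave stronger bounds for cyclic covers of the projective line.

We consider the problem of whether superspecial Prym varieties have bounded dimension.
As far as we know, this was open in every odd characteristic, already for \'etale double covers.
Ekedahl's proof uses the Torelli theorem to descend the curve to $\FF_{p^2}$, where its points can be counted.
That step is not available here, because a cover is not determined by its Prym variety, \cite{D}, \cite{IL}.
Inequality (\ref{ERe}) can be applied with $m \leq g_Y$, but this bounds $g_X$ only for covers of
degree greater than $p(p+1)/2$. In Section \ref{Sprym}, we solve the problem for all degrees at once.

\bigskip

\noindent {\bf Theorem \ref{Tprym}.} Suppose $X \to Y$ is a separable cover of degree at least two.
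If its Prym variety is superspecial, then $g_X \leq p(2p-1)$.
If its Prym variety has index at most $r$, then $g_X \leq p^r(2p^r-1)$.

\bigskip

The cover need not be Galois or tame, and its degree may be divisible by $p$.
In Section \ref{Sdouble}, we obtain more precise results in the classical case of degree two.

\bigskip

\noindent {\bf Theorem \ref{Tdouble}.} If the Prym variety of a double cover is superspecial,
then its dimension is at most $(p-1)(p+2)/2$.

\bigskip

\noindent {\bf Theorem \ref{Tanumber}.} If the Prym variety of a double cover has dimension $h$ and
$a$-number $h-m$, then $h \leq p^2m+p(p-1)$.

\bigskip

In particular, the image of the Prym map $\CR_g \to \CA_{g-1}$ on \'etale double covers of smooth curves
contains no superspecial point when $g>p(p+1)/2$.
There is a double cover whose Prym variety is superspecial of dimension $(p^2-1)/4$
(Proposition \ref{Pexample}). So the largest dimension has order exactly $p^2$.
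We do not determine the best constant.

In Section \ref{Sfactor}, we treat Prym--Tyurin varieties and the isotypic factors of the Jacobian of
a curve with a group action. For abelian groups, the bound does not depend on the group.

\bigskip

\noindent {\bf Corollary \ref{Cabelian}.} For each $\epsilon>0$ there is a constant $c_\epsilon$,
independent of $p$, with the following property.
If an abelian group of order prime to $p$ acts on $X$, then every superspecial isotypic factor of
$\Jac(X)$ has dimension at most $c_\epsilon p^{2+\epsilon}$.

\bigskip

These results come from studying a curve in $\Jac(X)$ which is traced out by a linear combination of
$n$ moving points of $X$. If Frobenius kills its tangent vectors, then each tangent vector gives a
function on $X$ with poles of order $p$ at these $n$ points. Multiplying differentials by powers of this
function imposes linear conditions on them over a field of $p$-th powers.
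The use of functions with poles of order $p$ to bound the genus is due to Baker and Re.
The new step is to count the conditions at all $n$ points together, in an algebra of dimension $np$.
This needs no information about the rest of the Jacobian. We carry it out in Section \ref{Stangent}.

Throughout, $p$ is odd, $r \geq 1$ and $q=p^r$. Curves are smooth, projective and connected over $k$,
and $g_X$ denotes the genus of $X$.

\section{Curves tangent to the kernel of Frobenius} \label{Stangent}

\subsection{Principal parts}

We identify $H^1(X,\CO_X)$ with the space $\oplus_x\, k(X)/\CO_{X,x}$ of principal parts, modulo the
principal parts of rational functions. The Serre pairing with $H^0(X,\Omega_X)$ is the sum of residues.
The Frobenius $F$ raises a principal part to the $p$-th power.
The Cartier operator $\CC$ on rational differentials is additive, commutes with pull-back by separable maps,
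and satisfies
$$\CC(u^p\omega)=u\,\CC(\omega), \qquad \CC^r(z^{q-1}dz)=dz.$$
For regular $\omega$, one has $\langle F\xi, \omega \rangle=\langle \xi, \CC\omega \rangle^p$.
See \cite[\S\S 8--10]{S} for these facts.

The Lie algebra of $\Jac(X)$ is $H^1(X,\CO_X)$, and its $p$-th power operation is $F$, \cite[\S 15]{M}.
So an abelian subvariety $P \subset \Jac(X)$ has index at most $r$ exactly when $F^r$ kills the
subspace $\Lie(P)$ of $H^1(X,\CO_X)$.

Let $v$ be a tangent vector at $x \in X$ and let $t$ be a local parameter at $x$.
The principal part $dt(v)/t$ does not depend on $t$, and it is compatible with \'etale maps.
Denote its class in $H^1(X,\CO_X)$ by $[v]$. Then $\langle [v],\omega \rangle=\omega(v)$.
Thus, up to a sign convention, $[v]$ is the image of $v$ under the differential of the Abel--Jacobi map.

\begin{lemma} \label{Lfunction}
Let $v_1, \ldots, v_n$ be tangent vectors at distinct points of $X$, with local parameters $t_1, \ldots, t_n$.
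Let $\xi=\sum [v_i]$ and suppose $F^r\xi=0$. Then there is a function $s \in k(X)$ which has
principal part $(dt_i(v_i)/t_i)^q$ at the $i$-th point and no other poles.
If $F^{r-1}\xi \not = 0$, then $ds \not = 0$.
\end{lemma}

\begin{proof}
These principal parts represent $F^r\xi$, so $s$ exists.
If $ds=0$, then $s=u^p$ with $u \in k(X)$. The principal parts of $u$ represent $F^{r-1}\xi$,
which is therefore zero.
\end{proof}

The next lemma converts linear conditions over a field of $q$-th powers into a bound over $k$.

\begin{lemma} \label{Lrank}
Let $Z$ be a curve, $L=k(Z)$ and $K=L^q$. Let $R$ be the local ring at a point of $Z$, with local parameter $z$.
Suppose $V$ is a $k$-subspace of $z^{jq}R^{\oplus n}$ whose $K$-span in $L^{\oplus n}$ has dimension $e$.
Then the image of $V$ in $z^{jq}R^{\oplus n}/z^{(j+1)q}R^{\oplus n}$ has dimension at most $e$ over $k$.
\end{lemma}

\begin{proof}
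The ring $R^q$ of $q$-th powers is a discrete valuation ring with parameter $z^q$, residue field $k$ and
fraction field $K$. The ring $R$ is free of rank $q$ over $R^q$.
So $\Lambda=KV \cap z^{jq}R^{\oplus n}$ is a free $R^q$-module of rank $e$.
It contains $V$, and its image in the quotient is $\Lambda/z^q\Lambda$, which has dimension $e$.
\end{proof}

\subsection{A bound on the genus}

Let $Z$ be a curve. Consider a formal sum $\alpha=\sum_{i=1}^n c_ix_i$, where $c_i \in \ZZ$ and the
$x_i:Z \to X$ are morphisms. For a tangent vector $w$ of $Z$, let
$$d\alpha(w)=\sum_{i=1}^n c_i\,[dx_i(w)] \in H^1(X,\CO_X).$$
Denote by $T_\alpha$ the span of all the classes $d\alpha(w)$.
A regular differential $\omega$ is orthogonal to $T_\alpha$ if and only if $\sum c_i x_i^*\omega=0$.
It follows that $T_\alpha$ is already spanned by the classes coming from any infinite set of points of $Z$.
The sum $\alpha$ defines a morphism from $Z$ to the Picard scheme of $X$, with differential $d\alpha$.
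If its image lies in a translate of an abelian subvariety $P$, then $T_\alpha \subset \Lie(P)$.

\begin{proposition} \label{Pkey}
Suppose $F^r$ kills $T_\alpha$ and no $c_i$ is divisible by $p$.
Let $Q \in Z$ be a point at which every $x_i$ is \'etale and the values $x_i(Q)$ are distinct.
Let $D=\sum x_i(Q)$. Suppose there is a function $s \in H^0(X,\CO_X(qD))$ so that $ds \not = 0$ and
the $n$ functions $s \circ x_i$ are distinct. Then $g_X \leq \binom{nq}{2}$.
\end{proposition}

\begin{proof}
Let $L=k(Z)$ and $K=L^q$, and let $z$ be a local parameter at $Q$.
The product $B=L^{\oplus n}$ is a $K$-algebra of dimension $nq$.
Let $s_i=s \circ x_i$ and $\underline{s}=(s_1,\ldots,s_n) \in B$.
Since $ds_i \not = 0$, the minimal polynomial of $s_i$ over $K$ is $T^q-s_i^q$.
These $n$ irreducible polynomials are distinct. So the minimal polynomial of $\underline{s}$ has
degree $nq$, and $1,\underline{s},\ldots,\underline{s}^{nq-1}$ is a basis of $B$.

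Define a $K$-linear form $\lambda:B \to K$ by
$$\lambda(u_1,\ldots,u_n)=\Big(\sum_{i=1}^n c_i\,\frac{\CC^r(u_i\,dz)}{dz}\Big)^q.$$
It takes the value $c_i \not = 0$ on the element $z^{q-1}$ of the $i$-th factor.
Each factor is a field, so the bilinear form $(u,u') \mapsto \lambda(uu')$ on $B$ is non-degenerate.

For a rational differential $\omega$ on $X$, let
$\underline{\omega}=(x_1^*\omega/dz, \ldots, x_n^*\omega/dz) \in B$.
Suppose $\omega$ is regular. Then $\CC^r\omega$ is orthogonal to $T_\alpha$, because $F^r$ kills $T_\alpha$.
This says that $\sum c_i\,\CC^r(x_i^*\omega)=0$. Thus
\begin{equation} \label{Elambda}
\lambda(\underline{\omega})=0 \qquad \mbox{for all } \omega \in H^0(X,\Omega_X).
\end{equation}

For $0 \leq j \leq nq-1$, let $V_j=H^0(X,\Omega_X(-jqD))$.
If $\omega \in V_j$, then $\omega, s\omega, \ldots, s^j\omega$ are regular.
By (\ref{Elambda}), $\underline{\omega}$ is orthogonal to $1,\underline{s},\ldots,\underline{s}^j$.
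So the $K$-span of the image of $V_j$ in $B$ has dimension at most $nq-1-j$.
In particular, $V_{nq-1}=0$.

Let $R=\CO_{Z,Q}$. Since the $x_i$ are \'etale at $Q$, a regular differential $\omega$ lies in $V_j$
if and only if $\underline{\omega} \in z^{jq}R^{\oplus n}$.
Lemma \ref{Lrank} now gives $\dim V_j/V_{j+1} \leq nq-1-j$. Therefore
$$g_X=\dim V_0 \leq \sum_{j=0}^{nq-2}(nq-1-j)=\binom{nq}{2}. \qedhere$$
\end{proof}

\begin{remark}
Take $Z=X$ and let $\alpha$ be the identity map, so that $T_\alpha=H^1(X,\CO_X)$.
With $r$ minimal, Lemma \ref{Lfunction} provides the function $s$.
So the case $n=1$ of Proposition \ref{Pkey} gives exactly the bounds of Ekedahl and Re for
Jacobians of index at most $r$.
\end{remark}

\section{Covers with superspecial Prym variety} \label{Sprym}

Whatever the degree of the cover, a translate of the Prym variety contains a curve of differences $x_1-x_2$.
This allows us to take $n=2$, which gives the main result of the paper.

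\begin{theorem} \label{Tprym}
Suppose $X \to Y$ is a separable cover of degree at least two.
If its Prym variety is superspecial, then $g_X \leq p(2p-1)$.
If its Prym variety has index at most $r$, then $g_X \leq p^r(2p^r-1)$.
\end{theorem}

\begin{proof}
The first statement is the case $r=1$ of the second. We can suppose $g_X \geq 2$.
Let $P$ be the Prym variety. The fibre product $X \times_Y X$ has an irreducible component other
than the diagonal. Let $Z$ be its normalization. The two projections $x_1,x_2:Z \to X$ are distinct and separable.
Let $\alpha=x_1-x_2$. The image of $Z$ in $\Jac(X)$ is a reduced connected subscheme of the kernel of the norm map.
So it lies in a translate of $P$, and $F^r$ kills $T_\alpha$.

We claim that $T_\alpha \not = 0$. If not, then $x_1^*\omega=x_2^*\omega$ for every regular differential $\omega$.
So $x_1$ and $x_2$ have the same composition with the canonical map.
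This forces $X$ to be hyperelliptic, with $x_2$ the composition of $x_1$ and the hyperelliptic involution.
But then $x_2^*\omega=-x_1^*\omega$, which is a contradiction since $p$ is odd and $x_1$ is separable.

After decreasing $r$, we can suppose that $F^{r-1}$ does not kill $T_\alpha$.
Choose $Q \in Z$ so that $x_1$ and $x_2$ are \'etale at $Q$, so that $x_1(Q) \not = x_2(Q)$, and so that
$F^{r-1}d\alpha(w) \not = 0$. Here $w=\partial/\partial z$ for a local parameter $z$ at $Q$.
Apply Lemma \ref{Lfunction} to $v_1=dx_1(w)$ and $v_2=-dx_2(w)$.
It yields a function $s$ with polar divisor $qx_1(Q)+qx_2(Q)$ and $ds \not = 0$.
The principal parts of $s \circ x_1$ and $s \circ x_2$ at $Q$ are $z^{-q}$ and $-z^{-q}$.
So these two functions are distinct. By Proposition \ref{Pkey}, $g_X \leq \binom{2q}{2}=q(2q-1)$.
\end{proof}

\section{Double covers with large $a$-number} \label{Sdouble}

In this section, $\pi:X \to Y$ is a double cover, possibly ramified, with involution $\sigma$.
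Let $P$ be its Prym variety and let $h=\dim P$.
Superscripts $+$ and $-$ denote the eigenspaces of $\sigma$.
Then $\Lie(P)=H^1(X,\CO_X)^-$, and this space is dual to $V=H^0(X,\Omega_X)^-$.
So the $a$-number of $P$ is $h-m$, where $m$ is the rank of $\CC$ on $V$.
All points and effective divisors which we choose on $Y$ will be disjoint from the branch locus.

\subsection{Spans over the field of $p$-th powers}

Let $K=k(Y)^p$. The spaces $k(X)^+=k(Y)$ and $k(X)^-$ have dimension $p$ over $K$.
So does the space $\Omega^-$ of anti-invariant rational differentials.
For an effective divisor $D$ on $Y$, let
$$V(D)=H^0(X,\Omega_X(-p\pi^*D))^-.$$
Let $e(D)$ be the dimension of the $K$-span of $V(D)$. Note that $e(D) \leq p$ and that $e(D)$ can
only decrease when $D$ increases. Let $U^\pm(D)$ be the $K$-span of $H^0(X,\CO_X(p\pi^*D))^\pm$.

\begin{lemma} \label{Lspan}
Let $D$ and $E$ be effective divisors on $Y$ and let $Q \in Y$.
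\begin{description}
\item{i)} $\dim V(D)/V(D+Q) \leq e(D)$.
\item{ii)} If $\CC$ kills $V(E)$, then $e(E+D) \leq p-\dim_K U^+(D)$.
\end{description}
\end{lemma}

\begin{proof}
Choose $\theta \in \Omega^-$ with no zero or pole above $Q$.
Division by $\theta$ identifies $\Omega^-$ with $k(Y)$. Part (i) then follows from Lemma \ref{Lrank}
with $Z=Y$, $n=1$ and $q=p$.

For (ii), consider the $K$-linear form $\lambda(\omega)=(\CC(\omega)/\theta)^p$ on $\Omega^-$.
It is non-zero on any $\omega$ which vanishes to order exactly $p-1$ above $Q$.
Since $\Omega^-$ has dimension one over $k(Y)$, the pairing $(u,\omega) \mapsto \lambda(u\omega)$
between $k(Y)$ and $\Omega^-$ is perfect.
If $u \in H^0(X,\CO_X(p\pi^*D))^+$ and $\omega \in V(E+D)$, then $u\omega \in V(E)$.
So $U^+(D)$ is orthogonal to $V(E+D)$.
\end{proof}

Suppose now that $P$ is superspecial. Let $v$ be a non-zero tangent vector at a point above $Q \in Y$.
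The class $[v]-[d\sigma(v)]$ lies in $\Lie(P)$, so Lemma \ref{Lfunction} gives a function $s$ with
polar divisor $p\pi^*Q$. The function $s_Q=(s-\sigma^*s)/2$ is anti-invariant and has the same principal parts.
We will improve on Theorem \ref{Tprym} by multiplying the functions $s_Q$ for different points $Q$.

\begin{lemma} \label{Lratio}
Suppose $P$ is superspecial and $g_Y \geq 2$. There is a finite set $S \subset Y$ so that
$s_Q/s_{Q'} \not \in K$ whenever $Q$ and $Q'$ are distinct points outside $S$.
\end{lemma}

\begin{proof}
Let $S$ consist of the branch points and of the points $Q$ for which $2p(Q''-Q)$ is principal for some
$Q'' \not = Q$. Since $g_Y \geq 2$, a non-zero point of $\Jac(Y)$ has at most two expressions of the form $Q''-Q$.
So $S$ is finite.

The function $s_Q^2$ lies in $k(Y)$. Its divisor on $Y$ is $N_Q-2pQ$, where $N_Q$ is effective of
degree $2p$ and does not contain $Q$. Suppose $s_Q/s_{Q'}=u^p$ with $u \in k(Y)$. Then
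$$N_Q-N_{Q'}=2p\,(\Div(u)+Q-Q').$$
The right side is non-zero, since $Q$ and $Q'$ are not linearly equivalent.
So some point $Q''$ has multiplicity at least $2p$ in $N_Q$. Thus $N_Q=2pQ''$ and $Q \in S$.
\end{proof}

The proof of the next proposition uses the stabilizer argument from the linear analogues of Kneser's
addition theorem, \cite{HLX}.

\begin{proposition} \label{Pgrowth}
Suppose $P$ is superspecial and $g_Y \geq 2$. There are points $Q_1, \ldots, Q_p$ of $Y$ so that,
with $D_j=Q_1+\cdots+Q_j$, both $U^+(D_j)$ and $U^-(D_j)$ have dimension at least $j$ for $1 \leq j \leq p$.
\end{proposition}

\begin{proof}
We use induction on $j$. Any $Q_1$ will do, since $1 \in U^+(Q_1)$ and $s_{Q_1} \in U^-(Q_1)$.
Suppose $D_j$ has been chosen and $j<p$. Write $U^\pm=U^\pm(D_j)$. For every $Q$,
$$U^+(D_j+Q) \supset U^+ + s_QU^-, \qquad U^-(D_j+Q) \supset U^- + s_QU^+.$$
If one of $U^+$ and $U^-$ has dimension greater than $j$, then both of these sums do, and any $Q$ will do.

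Otherwise $U^+$ and $U^-$ both have dimension $j$. It suffices to find $Q$ with
$s_QU^- \not = U^+$ and $s_QU^+ \not = U^-$.
Suppose $s_QU^-=U^+=s_{Q'}U^-$ for distinct points $Q$ and $Q'$ outside $S$.
Then $U^-$ is a vector space over the field $K(s_Q/s_{Q'})$.
This field is $k(Y)$ by Lemma \ref{Lratio}, since $[k(Y):K]=p$ is prime.
That is impossible because $0<j<p$. So the equality $s_QU^-=U^+$ holds for at most one point $Q$ outside $S$.
The same is true of $s_QU^+=U^-$. We take $Q_{j+1}$ to be any other point outside $S$.
\end{proof}

\subsection{Bounds on the dimension and the $a$-number}

\begin{theorem} \label{Tdouble}
If the Prym variety of a double cover is superspecial, then its dimension is at most $(p-1)(p+2)/2$.
\end{theorem}

\begin{proof}
First suppose $g_Y \leq 1$. The anti-invariant function $s_Q$ has degree $2p$ and vanishes at every
ramification point. So there are $b \leq 2p$ ramification points, and $h=g_Y-1+b/2 \leq p$.
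This is less than the stated bound.

Now suppose $g_Y \geq 2$. Let $D_0=0$ and let $D_1, \ldots, D_p$ be as in Proposition \ref{Pgrowth}.
Since $\CC$ kills $V$, Lemma \ref{Lspan}(ii) applies with $E=0$.
It gives $e(D_0) \leq p-1$ and $e(D_j) \leq p-j$ for $1 \leq j \leq p$. In particular, $V(D_p)=0$.
By Lemma \ref{Lspan}(i),
$$h=\dim V(D_0) \leq (p-1)+\sum_{j=1}^{p-1}(p-j)=\frac{(p-1)(p+2)}{2}. \qedhere$$
\end{proof}

\begin{corollary}
If $g>p(p+1)/2$, then no \'etale double cover of a curve of genus $g$ has a superspecial Prym variety.
\end{corollary}

\begin{proof}
The Prym variety has dimension $g-1>(p-1)(p+2)/2$.
\end{proof}

Next we drop the hypothesis that $P$ is superspecial and prove an analogue of (\ref{ERe}).

\begin{theorem} \label{Tanumber}
If the Prym variety of a double cover has dimension $h$ and $a$-number $h-m$, then $h \leq p^2m+p(p-1)$.
\end{theorem}

\begin{proof}
We can suppose $m<h$. The space $\CC(V)$ has dimension $m$. So there is an effective divisor $E$ of degree $m$
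on $Y$ so that no non-zero element of $\CC(V)$ vanishes on $\pi^*E$.
If $\omega \in V(E)$, then $\CC(\omega)$ vanishes on $\pi^*E$. Thus $\CC$ kills $V(E)$.
By Lemma \ref{Lspan}(i), $\dim V/V(E) \leq pm$.

Choose $m+1$ points of $Y$ which impose independent conditions on $V$, and let $D$ be their sum.
The corresponding classes $[v_i]-[d\sigma(v_i)]$ are linearly independent in $\Lie(P)$.
Since $F$ has rank $m$ on $\Lie(P)$, it kills a non-zero linear combination of them.
Lemma \ref{Lfunction} gives $s \in H^0(X,\CO_X(p\pi^*D))$ with $ds \not = 0$.
Its principal parts are anti-invariant, so $s$ is anti-invariant after adding a constant.
Then $t=s^2$ lies in $k(Y)$ but not in $K$, since $dt=2s\,ds \not = 0$.

For $0 \leq j \leq p-1$, the functions $1,t,\ldots,t^j$ lie in $U^+(2jD)$ and are linearly independent over $K$.
By Lemma \ref{Lspan}(ii), $e(E+2jD) \leq p-1-j$. In particular, $V(E+2(p-1)D)=0$.
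Passing from $E+2jD$ to $E+2(j+1)D$ adds $2(m+1)$ points. So Lemma \ref{Lspan}(i) gives
$$\dim V(E) \leq 2(m+1)\sum_{j=0}^{p-2}(p-1-j)=(m+1)p(p-1).$$
Adding $pm$ completes the proof.
\end{proof}

\subsection{Examples}

The following examples show that the exponent of $p$ in Theorem \ref{Tdouble}, and in the
superspecial case of Theorem \ref{Tprym}, cannot be lowered.

\begin{proposition} \label{Pexample}
There is a double cover whose Prym variety is superspecial of dimension $(p^2-1)/4$.
If $p \equiv 3 \bmod 4$, there is an \'etale double cover whose Prym variety is superspecial of
dimension $(p+1)(p-3)/8$.
\end{proposition}

\begin{proof}
The Hermitian curve $H: x^{p+1}+y^{p+1}+z^{p+1}=0$ has genus $p(p-1)/2$ and its Jacobian is superspecial, \cite{E}.
The involution $\tau:y \mapsto -y$ has $p+1$ fixed points on $H$, so $H/\langle \tau \rangle$ has genus $(p-1)^2/4$.
The Prym variety of $H \to H/\langle \tau \rangle$ has dimension $(p^2-1)/4$.
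It is superspecial since it is an abelian subvariety of $\Jac(H)$.

Suppose $p \equiv 3 \bmod 4$ and let $i^2=-1$. Then $\gamma:(x:y:z) \mapsto (x:iy:-z)$ is an automorphism of $H$
with $\gamma^2=\tau$. Its fixed points in the plane are the coordinate points, which do not lie on $H$.
So $X=H/\langle \tau \rangle \to H/\langle \gamma \rangle$ is an \'etale double cover.
Its Prym variety has dimension $(g_X-1)/2=(p+1)(p-3)/8$.
It is superspecial because $H^1(X,\CO_X)$ embeds in $H^1(H,\CO_H)$.
\end{proof}

\section{Jacobians with a superspecial factor} \label{Sfactor}

For a general sum $\alpha$, the function from Lemma \ref{Lfunction} need not separate the maps $x_i$.
Indeed, $g_X$ is not bounded in general, since $X$ could be any double cover of a supersingular elliptic curve.
The next theorem shows that passing to a quotient of $X$ removes this difficulty.

\begin{theorem} \label{Tfactor}
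Let $\alpha=\sum_{i=1}^n c_ix_i$, with $c_i \in \ZZ$ and morphisms $x_i:Z \to X$.
Suppose $F^r$ kills $T_\alpha$. Then there is a separable cover $\rho:X \to X'$ so that
$g_{X'} \leq \binom{nq}{2}$ and $T_\alpha \subset \rho^*H^1(X',\CO_{X'})$.
In particular, $\dim T_\alpha \leq \binom{nq}{2}$.
\end{theorem}

\begin{proof}
If $T_\alpha=0$, take $X'=\PP$. Otherwise, decrease $r$ so that $F^{r-1}$ does not kill $T_\alpha$.
Combine the terms of $\alpha$ with equal $x_i$, and then omit those for which $p$ divides $c_i$ or $dx_i=0$.
This does not change $T_\alpha$.
For all but finitely many $Q \in Z$, the maps $x_i$ are now \'etale at $Q$, the values $x_i(Q)$ are distinct,
and $F^{r-1}d\alpha(w) \not = 0$. As before, $w=\partial/\partial z$ for a local parameter $z$ at $Q$.
For such $Q$, Lemma \ref{Lfunction} gives a function $s_Q$ with $ds_Q \not = 0$ whose poles are exactly the points $x_i(Q)$.
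The principal part of $s_Q \circ x_i$ at $Q$ is $c_iz^{-q}$.

The conditions $s_Q \circ x_i=s_Q \circ x_j$ define an equivalence relation on $\{1,\ldots,n\}$.
One relation $\sim$ occurs for an infinite set $\Sigma$ of points $Q$.
Let $X'$ be the curve with function field
$$\{u \in k(X) \mid u \circ x_i=u \circ x_j \mbox{ whenever } i \sim j\}.$$
This field contains $s_Q$ for every $Q \in \Sigma$. So the map $\rho:X \to X'$ is finite and separable,
and $s_Q=s'_Q \circ \rho$ with $s'_Q \in k(X')$.
Let $y_i=\rho \circ x_i$. Then $y_i=y_j$ if and only if $i \sim j$.
Let $I$ be a set of representatives for $\sim$ and let $\alpha'=\sum_{i \in I}c_iy_i$.
After removing finitely many points from $\Sigma$, we can suppose, for each $Q \in \Sigma$, that the $y_i$
are \'etale at $Q$ and that the values $y_i(Q)$ for $i \in I$ are distinct.

Let $Q \in \Sigma$. The poles of $s'_Q$ are exactly the points $y_i(Q)$ for $i \in I$,
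and $s'_Q \circ y_i$ has principal part $c_iz^{-q}$ at $Q$.
So the principal parts of $s'_Q$ are the $q$-th powers of those which define $d\alpha'(w)$.
This has two consequences. First, $F^rd\alpha'(w)=0$.
Second, by pulling back to $X$ and taking $q$-th roots of principal parts, $\rho^*d\alpha'(w)=d\alpha(w)$.
Since $\Sigma$ is infinite, $F^r$ kills $T_{\alpha'}$ and $T_\alpha=\rho^*T_{\alpha'}$.

Finally, $ds'_Q \not = 0$ and the functions $s'_Q \circ y_i$ for $i \in I$ are distinct.
Proposition \ref{Pkey}, applied to $X'$ and $\alpha'$, gives $g_{X'} \leq \binom{nq}{2}$.
\end{proof}

Consider a correspondence $\Gamma=\sum c_i\Gamma_i$ on $X$, where each $\Gamma_i \subset X \times X$ is
irreducible and is finite and separable over the first factor.
Call the sum of the degrees of the $\Gamma_i$ over that factor the {\it width} of $\Gamma$.

\begin{corollary} \label{Ccorr}
Let $\phi$ be the endomorphism of $\Jac(X)$ induced by a correspondence of width $n$.
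Suppose $\phi^2=e\phi$ for an integer $e$ prime to $p$.
If the image $P$ of $\phi$ has index at most $r$, then $\dim P \leq \binom{nq}{2}$.
\end{corollary}

\begin{proof}
Choose a separable cover $Z \to X$ over which each $\Gamma_i$ splits into graphs.
The pull-back of $\Gamma$ is a sum $\alpha$ with $n$ terms, and $T_\alpha$ is the image of $d\phi$.
This image is $\Lie(P)$, since $\phi$ acts on $P$ as multiplication by $e$.
The result follows from Theorem \ref{Tfactor}.
\end{proof}

Corollary \ref{Ccorr} applies to Prym--Tyurin varieties of exponent prime to $p$ which are defined by such correspondences.
It also applies when a finite group $G$ of order prime to $p$ acts on $X$.
The {\it isotypic factors} of $\Jac(X)$ are the images of the elements $|G|\varepsilon \in \ZZ[G]$,
where $\varepsilon$ is a primitive central idempotent of $\QQ[G]$.
So a superspecial isotypic factor has dimension at most $\binom{|G|p}{2}$.
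When $G$ is abelian, one can use a correspondence of much smaller width.

\begin{corollary} \label{Cabelian}
For each $\epsilon>0$ there is a constant $c_\epsilon$, independent of $p$, with the following property.
If an abelian group of order prime to $p$ acts on $X$, then every superspecial isotypic factor of
$\Jac(X)$ has dimension at most $c_\epsilon p^{2+\epsilon}$.
\end{corollary}

\begin{proof}
Let $G$ be the group and let $P$ be a superspecial isotypic factor of dimension $h>0$.
It corresponds to a cyclic quotient $G/N$, say of order $M$. The field $\QQ(\zeta_M)$ embeds in the
endomorphism algebra of $P$, so Euler's function satisfies $\varphi(M) \leq 2h$.

Let $X_0=X/N$ and let $\sigma$ generate $G/N$. Pull-back identifies $H^1(X_0,\CO_{X_0})$ with the
$N$-invariants of $H^1(X,\CO_X)$, compatibly with $F$.
Under this identification, $\Lie(P)$ is the sum of the eigenspaces of $\sigma$ for the primitive $M$-th roots of unity.
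Let $\nu$ be the number of primes $\ell$ dividing $M$, and let
$$\alpha=\prod_{\ell \mid M}(1-\sigma^{M/\ell}).$$
Once expanded, this is a signed sum of $2^\nu$ maps $X_0 \to X_0$.
It acts invertibly on the primitive eigenspaces and kills the others. So $T_\alpha=\Lie(P)$.
By Theorem \ref{Tfactor}, $2h \leq 4^\nu p^2$.

Let $0<\delta<1$. Since $4 \leq (\ell-1)^\delta$ for all but finitely many primes $\ell$, there is a
constant $b_\delta$ with $4^\nu \leq b_\delta\,\varphi(M)^\delta$ for all $M$.
Thus $(2h)^{1-\delta} \leq b_\delta p^2$. It remains to choose $\delta$ so that $2/(1-\delta)=2+\epsilon$.
\end{proof}

\begin{remark} \label{Rnonabelian}
For non-abelian groups there is no bound in terms of $p$ alone.
Let $M$ be prime to $p$. Choose a double cover $E \to \PP$, with $E$ a supersingular elliptic curve,
so that the $M$ translates of its branch locus under $\mu_M$ are pairwise disjoint.
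Let $X$ be the fibre product of the $M$ translated covers $E_i \to \PP$.
The group $\ZZ/2 \wr \ZZ/M$ acts on $X$.
The cohomology of $X$ is the direct sum of that of its double covers of $\PP$, compatibly with $F$,
\cite[Section 3]{GP}. The $M$ characters of $(\ZZ/2)^M$ which define the $E_i$ form a free orbit under $\ZZ/M$.
So $\oplus_i H^1(E_i,\CO_{E_i})$ is the Lie algebra of a single isotypic factor, which is superspecial of dimension $M$.
\end{remark}

Theorem \ref{Tdouble} and Proposition \ref{Pexample} differ by a factor which tends to $2$ as $p$ grows.
This leaves the following question.

\begin{question} \label{Qsharp}
For large $p$, is $(p^2-1)/4$ the largest dimension of a superspecial Prym variety of a double cover?
\end{question}

In Proposition \ref{Pgrowth}, each new point is shown to add one to the lower bound for $\dim U^+(D_j)$.
If one could choose the points so that $\dim U^+(D_j) \geq \min(2j-c,\,p)$ for an absolute constant $c$,
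then the proof of Theorem \ref{Tdouble} would give the bound $p^2/4+O(p)$.

\end{document}
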